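\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\n{\mathfrak{n}}
\def\Heis{\mathsf{Heis}}
\def\Isom{\mathsf{Isom}}
\def\Ad{\mathsf{Ad}}
\def\OO{\mathsf{O}}
\def\tM{\widetilde{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}
\title{Standardness and topology of compact pp-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanounah, Kath, Mehidi and Zeghib proved that compact quotients of homogeneous plane waves are standard or semi-standard. We treat all compact pp-waves. No homogeneity or completeness is assumed, and the parallel lightlike vector field need only exist locally. After a finite cover and a change of potential, a compact pp-wave becomes a standard or semi-standard plane wave, except possibly when its lightlike foliation is defined by a closed form with Liouville periods. For every Liouville group of periods we give a counterexample. Plane waves need neither the change of potential nor the exception. In all cases a finite cover is diffeomorphic to a standard plane wave, and we determine the fundamental groups that occur, up to finite index.
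\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A theorem of Bieberbach type says that a group acting properly and cocompactly on a space $X$ is, up to finite index, a lattice in a connected Lie group which also acts properly. In Lorentzian geometry such theorems are known for several homogeneous spaces $X$. This article proves one for pp-waves, whose metrics depend on an arbitrary function and have in general very few local isometries. We recall the homogeneous results first and then state ours.

\begin{conv}
Manifolds are smooth, connected and without boundary. A group has a property \emph{virtually} if some subgroup of finite index has it.
\end{conv}

\subsection{pp-waves and plane waves}

\begin{definition}
A \emph{pp-wave} is a Lorentzian manifold $(M^{n+2},g)$, $n\geq1$, with a lightlike line field $\ell$ which is locally spanned by parallel vector fields, such that the leaves of the totally geodesic foliation $\F$ tangent to $\ell^\perp$ are flat. It is a \emph{plane wave} if its curvature satisfies $\nabla_YR=0$ for all $Y\in\ell^\perp$.
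\end{definition}

We do not ask for a global parallel section of $\ell$. This allows us to include all compact quotients of homogeneous plane waves, even the incomplete ones. By \cite[Theorem 1.3]{HKMZ}, it also includes a finite cover of every compact flat Lorentzian manifold.

Passing to a double cover, we always assume that $\ell$ is oriented. On the universal cover $\tM$ it is spanned by a parallel field $V$, and $g(V,\cdot)=du$ for some function $u$. Locally the metric is that of a space
\begin{equation}\label{eq:XH}
X_H=(J\times\R^n\times\R,\ g_H),\qquad g_H=2\,du\,dv+2H(u,x)\,du^2+|dx|^2,
\end{equation}
where $J$ is an open interval and $V=\partial_v$. Plane waves correspond to potentials $H$ of degree at most two in $x$.

We say that two metrics on $M$ \emph{differ by a potential} if their difference lifts to $2h\,du^2$ with $Vh=0$. Such a change preserves $\ell$ and $\F$, as well as the metric and the connection of every leaf.

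\begin{definition}
A compact plane wave is \emph{standard} if its fundamental group is virtually a lattice in a connected group of isometries acting simply transitively on $\tM$. It is \emph{semi-standard} if its fundamental group is virtually $\Z\ltimes\Gamma_0$, where $\Gamma_0$ is a lattice in a connected nilpotent group of isometries acting simply transitively on every leaf in $\tM$.
\end{definition}

\subsection{The flat and homogeneous cases}
Compact flat Lorentzian manifolds are complete by Carri\`ere \cite{Car} and standard by Fried, Goldman and Kamishima \cite{FG,GK}. Their fundamental groups were classified by Grunewald and Margulis \cite{GM}. Kath and Olbrich \cite{KO} described the compact quotients of Cahen--Wallach spaces. Hanounah, Kath, Mehidi and Zeghib \cite[Theorems 1.8 and 1.9]{HKMZ} then showed that a compact quotient of any homogeneous plane wave is standard or semi-standard. They also showed that its fundamental group is virtually nilpotent, or virtually $\Z\ltimes\Gamma_0$ with $\Gamma_0$ in a Heisenberg group. These are the theorems that we extend.

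In related directions, Allout \cite{All} studies closed locally symmetric spacetimes, and Derdzinski and Terek \cite{DT} study compact plane waves with parallel Weyl tensor. Hounnonkpe and Kalivogui \cite{HK} prove that the fundamental group is polycyclic for a class of compact $4$-manifolds which includes the pp-waves with compact leaves.

\subsection{Standardness of compact pp-waves}
Let $P\subset\R$ be a subgroup with basis $a=(a_1,\dots,a_m)$, $m\geq2$. We call $P$ \emph{Diophantine} if there are $c,\tau>0$ such that
\begin{equation}\label{eq:dio}
|k\wedge a|\geq c\,|k|^{-\tau}\qquad\text{for all }k\in\Z^m\setminus\{0\},
\end{equation}
and \emph{Liouville} otherwise. The condition is unchanged by a change of basis, by scaling, and by passing to a subgroup of finite index. It holds for almost every $a$. By Liouville's inequality, it also holds whenever two elements of $P$ have an irrational algebraic ratio.

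\begin{theorem}\label{thm:main}
Let $(M,g)$ be a compact pp-wave.
\begin{enumerate}
\item If $\F$ has a compact leaf, then on a finite cover $g$ differs by a potential from a semi-standard plane wave.
\item If $\F$ has non-trivial holonomy, then on a finite cover $g$ differs by a potential from a flat metric, which is standard.
\item In the remaining case $V$ descends to $M$, and the group $P$ of periods of $du$ is dense. If $P$ is Diophantine, then on a finite cover $g$ differs by a potential from a standard plane wave.
\end{enumerate}
If $(M,g)$ is a plane wave, then it is itself standard or semi-standard, with no condition on $P$.
\end{theorem}

Semi-standard plane waves which are not standard exist already in the locally symmetric case \cite[Example 6.3]{HKMZ}. The arithmetic condition in (3) is exactly the right one.

\begin{theorem}\label{thm:liouville}
For every Liouville group $P$ of rank $m$ there is a pp-wave on the torus $\mathbb T^{m+1}$, with group of periods $P$, which does not differ by a potential from a plane wave on any finite cover.
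\end{theorem}

\subsection{Topology and fundamental groups}
The Liouville exception does not affect the topology. Let $E_1,E_2,E_3$ be the simply connected nilpotent Lie groups of dimensions $6,6,7$ whose Lie algebras have the brackets
\[
[\mathsf x_1,\mathsf y_1]=\mathsf z_1,\qquad[\mathsf x_2,\mathsf y_2]=\mathsf z_2,\qquad
[\mathsf x_1,\mathsf x_2]=\begin{cases}0&\text{for }E_1,\\ \mathsf y_1+\mathsf y_2&\text{for }E_2,\\ \mathsf z_3&\text{for }E_3,\end{cases}
\]
all other brackets of basis vectors being zero.

\begin{theorem}\label{thm:top}
Let $M$ be a compact pp-wave.
\begin{enumerate}
\item A finite cover of $M$ is diffeomorphic to a standard plane wave, by a diffeomorphism respecting $\ell$ and $\F$.
\item The group $\pi_1(M)$ is virtually one of the following:
\begin{itemize}
\item[(a)] $\Z\ltimes_\varphi\Gamma_0$, where $\Gamma_0$ is a lattice in $\R^j$ or in $\Heis_{2k+1}\times\R^j$, and $\varphi$ has a real eigenvalue on the Lie algebra;
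\item[(b)] a lattice in $E_i\times\R^j$, $i=1,2,3$.
\end{itemize}
Conversely, each of these groups is virtually the fundamental group of a standard plane wave.
\item In case \textup{(3)} of Theorem \ref{thm:main}, for any $P$, the group $\pi_1(M)$ is virtually a lattice in a nilpotent Lie group $N$ of class at most $3$ with $\dim[N,N]\leq3$.
\end{enumerate}
\end{theorem}

Items (2) and (3) sharpen \cite[Theorem 1.8]{HKMZ} even for homogeneous plane waves, since they identify the nilpotent groups which occur. None of the $E_i$ can be omitted (Remark \ref{rem:needed}).

\subsection{The universal cover}
The proofs start from the following global description.

\begin{theorem}\label{thm:cover}
The universal cover of a compact pp-wave is isometric to a space $X_H$, with $V=\partial_v$.
\end{theorem}

When $V$ descends to $M$, this is due to Leistner and Schliebner \cite{LS}. In general $M$ can be geodesically incomplete, and even the completeness of $V$ needs a proof. Hanounah and Mehidi \cite{HM} showed that the leaves are complete if the geodesics tangent to $\ell$ are. They also showed that this can fail when a parallel line field $\ell$ has no local parallel sections.

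\subsection*{Organization of the article}
Section \ref{sec:cover} proves Theorem \ref{thm:cover}. Section \ref{sec:discrete} places the fundamental group in an infinite-dimensional group, which takes over the role of the isometry group in \cite{HKMZ}. Theorem \ref{thm:main} and Theorem \ref{thm:top}(1) are proved in Section \ref{sec:standard}, the rest of Theorem \ref{thm:top} in Section \ref{sec:groups}, and Theorem \ref{thm:liouville} in Section \ref{sec:nonstandard}. The appendix recalls the solution of a cohomological equation. For lattices in nilpotent groups we refer to \cite[Chapter II]{Rag}.

\section{The universal cover}\label{sec:cover}

Let $M$ be a compact pp-wave and $\Gamma=\pi_1(M)$. Each $\gamma\in\Gamma$ satisfies $u\circ\gamma=\lambda_\gamma u+c_\gamma$ and $\gamma_*V=\lambda_\gamma^{-1}V$ for some $\lambda_\gamma>0$. In particular the holonomy maps of $\F$ are affine in $u$.

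Fix on $M$ a positive section $\xi$ of $\ell$, a lightlike field $U$ with $g(\xi,U)=1$, and a Riemannian metric, to which all norms refer. On $\tM$ write $\xi=wV$ and $\widehat U=wU$, so that $du(\widehat U)=1$. The form $d\log w$ descends to $M$, hence $\log w$ is Lipschitz.

By the symmetries of the curvature tensor, flatness of the leaves implies that the Euclidean bundle $E=\ell^\perp/\ell$ is flat. Choose a parallel orthonormal frame of $E$ on $\tM$, lift it to fields $e_1,\dots,e_n$ orthogonal to $U$, and put $e_y=\sum y_ie_i$ for $y\in\R^n$. The forms $\kappa_i=g(\nabla U,e_i)$ are bounded, and
\begin{equation}\label{eq:frame}
\nabla_Y\widehat U=w\,e_{\kappa(Y)},\qquad \nabla_Ye_i=-w\,\kappa_i(Y)\,V.
\end{equation}

\subsection{Completeness of the leaves}

\begin{lemma}\label{lem:V}
The flow $\phi^t$ of $V$ on $\tM$ is complete.
\end{lemma}

\begin{proof}
Let $T(q)\in(0,\infty]$ be the forward lifetime of $q$. This function is lower semicontinuous. It is the integral of $w$ along the forward $\xi$-orbit of $q$, so $w\leq CT$.

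Suppose that $T(q)<\infty$, and put $q_t=\phi^t(q)$. Then $w(q_t)\to0$ as $t\to T(q)$. For $Y\in T_q\tM$, the field $D\phi^t(Y)=\mu\widehat U+e_{y(t)}+\nu(t)V$ is parallel along the orbit. By \eqref{eq:frame}, $\mu$ is constant, $\dot y=-\mu\kappa(\xi)$ and $\dot\nu=\langle y,\kappa(\xi)\rangle$. Thus $|y(t)|\leq C_q|Y|$, and $\nu(t)$ has a limit $\nu_\infty(Y)$ which is linear in $Y$.

Call a curve $\zeta$ \emph{horizontal} if $\zeta'\perp U$ and $\nabla_{\zeta'}\zeta'\in\ell$. For $\zeta'=\mu\widehat U+e_y$ this means $\mu'=0$ and $y'=-\mu w\kappa(\zeta')$, and then
\[
\nabla_{\zeta'}\zeta'=-w\,\langle y,\kappa(\zeta')\rangle\,V.
\]
The condition is defined on the compact manifold $M$ and is invariant under linear changes of parameter. So there is $\varepsilon>0$ such that every vector of $U^\perp$ of norm at most $\varepsilon$ starts a unique horizontal curve on $[0,1]$, of speed at most $1$.

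If $Y$ is small, the vectors $D\phi^t(Y)-\nu(t)V$ have norm at most $\varepsilon$ for all $t\in[0,T(q))$. Let $\zeta_t$ be the corresponding horizontal curves. Define $\tau_t$ on $[0,1]$ by $\tau_t(0)=t$, $\tau_t'(0)=-\nu(t)$ and $\nabla_{\zeta_t'}\zeta_t'=\tau_t''V$. We claim that
\begin{equation}\label{eq:ribbon}
\zeta_t(s)=\phi^{\tau_t(s)}(\exp_q sY),\qquad 0\leq s\leq1.
\end{equation}
If the right side is defined on $[0,1]$, it has the same initial velocity as $\zeta_t$ and acceleration $\tau_t''V$, so equality holds. The set of such $t$ is open, and it contains $0$ if $Y$ is small. It is closed because $\zeta_t$ is continuous in $t$, whereas an orbit leaves every compact set at a finite end of its interval of definition. This proves \eqref{eq:ribbon}.

Along $\zeta_t$, both $w$ and $|\tau_t''|$ are at most $Cw(q_t)$. As $t\to T(q)$, the point $\zeta_t(1)$ therefore leaves every compact set, and $\tau_t(1)\to T(q)-\nu_\infty(Y)$. Hence
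\[
T(\exp_qY)=T(q)-\nu_\infty(Y)\qquad\text{for small }Y.
\]
So $\{T<\infty\}$ is open, and on it $T$ is smooth and affine along geodesics. By lower semicontinuity no geodesic can leave this set, so it is all of $\tM$. Then $TV$ descends to a vector field on $M$ with divergence $V(T)=-1$, which is impossible. The same argument applies to $-V$.
\end{proof}

\begin{proposition}\label{prop:leaves}
The leaves of $\F$ are complete affine manifolds with virtually polycyclic fundamental groups. Either they are all compact and without holonomy, or they are all dense.
\end{proposition}

\begin{proof}
An integral curve $\zeta$ of the bounded field $e_y$ is complete and has acceleration in $\ell$. By Lemma \ref{lem:V}, $\phi^{\tau(s)}\zeta(s)$ is a complete geodesic for suitable $\tau$, with $\tau'(0)$ arbitrary. So the leaves are complete; compare \cite{HM}. Each of them is the quotient of $\R^{n+1}$ by a discrete group of maps
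\[
(x,v)\mapsto(Ax+b,\ \lambda^{-1}v+\langle\beta,x\rangle+c),\qquad A\in\OO(n).
\]
These maps form a compact extension of a connected solvable Lie group, so the discrete group is virtually polycyclic \cite[Lemma 2.2]{Mil}.

A complete compact affine manifold with solvable fundamental group has parallel volume \cite{GH}. Hence $\lambda=1$ along all loops in a compact leaf, and such a leaf has no holonomy. The union of the compact leaves is then open by Reeb stability, and it is closed by Haefliger's theorem (see \cite{CC}). So it is empty or equal to $M$.

It remains to exclude an exceptional minimal set. By Duminy's theorem \cite{Dum}, such a set, in a $C^2$ foliation of codimension one on a compact manifold, contains a leaf with a Cantor set of ends. But a leaf $F$ is aspherical with virtually polycyclic fundamental group. So $H^1_c(F;\Z/2)\cong H_n(F;\Z/2)$ is finite-dimensional, and $F$ has finitely many ends.
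\end{proof}

\subsection{The space of leaves}
When $\F$ has holonomy, we find in each leaf a direction along which $\F$ is transversally contracted. Pushing paths in this direction is an idea from Plante's work on transversely affine Anosov foliations \cite{Pla}.

\begin{lemma}\label{lem:path}
Assume that $\F$ has non-trivial holonomy. There is $C$ such that any two points $q,q'$ of a leaf in $\tM$ are joined in that leaf by a path on which $w\leq C\max(w(q),w(q'))$.
\end{lemma}

\begin{proof}
\textsc{Step 1: a transverse measure.} By Proposition \ref{prop:leaves}, $\F$ is minimal. As in \cite{MZ}, consider the orthonormal frame bundle $M^*=\Gamma\backslash(\tM\times\OO(n))$ of $E$. It is foliated by the images of the sets $F\times\{k\}$, where $F$ is a leaf in $\tM$. Let $\mathcal Y$ be a minimal set of this foliation $\F^*$. It projects onto $M$. The fields $\xi$ and $e^*_y(q,k)=e_{ky}(q)$ descend to $M^*$ and span $T\F^*$.

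Let $\mathcal C$ be the cone of transverse invariant measures of the orbit foliation of $\xi$ which are supported in $\mathcal Y$. It is identified with the cone of finite $\xi$-invariant measures on $\mathcal Y$, so it has a non-empty compact base. In affine coordinates on a leaf, the flow of $e_y^*$ covers the translations $x\mapsto x+tky$. These flows therefore permute the orbits of $\xi$ and induce a continuous linear action of $\R^n$ on $\mathcal C$.

Take a minimal non-zero closed convex invariant subcone. By the Schauder--Tychonoff theorem each $y\in\R^n$ has an eigenvector in it. By commutativity and minimality, $y$ acts on it as a scalar. We obtain $\chi\in\R^n$ and a non-zero element of $\mathcal C$ which reads
\[
e^{\langle k\chi,x\rangle}\,dx\,d\nu(u,k)
\]
in local coordinates on the orbit space of $\xi$. Its support is $\F^*$-saturated, hence equal to $\mathcal Y$. Every transversal $x=x(u,k)$ of $\F^*$ inherits the measure $e^{\langle k\chi,x(u,k)\rangle}d\nu$. Holonomy along a leafwise path multiplies this measure by $\exp\int\omega$, where $\omega=\langle k\chi,dx\rangle$.

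If $\chi=0$, integration over $\OO(n)$ gives an invariant transverse measure of full support for $\F$. This is incompatible with a contracting holonomy map. So $\chi\neq0$.

\textsc{Step 2: contraction.} Fix a small $r_0>0$. For $z=(q,k)$ above $\mathcal Y$ and $0<r\leq r_0$, let $D(z,r)$ be the product of the segment $|u-u(q)|<r/w(q)$ of the $\widehat U$-orbit of $q$ with the ball $\|k'-k\|<1/4$. The segment has length comparable to $r$, and the construction is $\Gamma$-equivariant. By compactness of $\mathcal Y$, the measure of $D(z,r)$ lies between $c(r)>0$ and a constant $C_1$, independently of $z$, with $c$ non-decreasing.

Let $z_s=(q_s,k)$ be the orbit of $z$ under $-e^*_\chi$, and put $r(s)=r_1w(q_s)/w(q)$ for a fixed $r_1<r_0$. As long as $r(s)\leq r_0$, the transversals $D(z_s,r(s))$ correspond under holonomy, since they have the same range of $(u,k')$. On the velocities of the connecting paths,
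\[
\omega=-\langle k'\chi,k\chi\rangle+O(r_0)\leq-|\chi|^2/2.
\]
Hence $c(r(s))\leq C_1e^{-s|\chi|^2/2}$. Since $\log w$ is Lipschitz, $r(s)$ needs a time of order at least $\log(r_0/r_1)$ to reach $r_0$. For small $r_1$ it therefore never does, and then $r(s)\to0$ uniformly in $z$. Thus $w(q_s)/w(q)$ is at most $r_0/r_1$ for $s\geq0$, and it tends to $0$ uniformly.

Given $q,q'$ in a leaf $F$, choose $k$ such that $F\times\{k\}$ lies above $\mathcal Y$. Join $q$ to $q'$ in $F$ and push this path along $-e_{k\chi}$ for a long time. Together with the orbits of the two endpoints, this gives the required path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
We use two theorems of Novikov \cite[\S\S5--6]{Nov} on smooth transversally oriented foliations of codimension one on compact manifolds. If there is no vanishing cycle, the leaves in the universal cover are simply connected. If there is no holonomy, the space of these leaves is a line.

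A loop in a complete affine manifold is null-homotopic exactly when its development closes up. This is a closed condition on leafwise loops, so $\F$ has no vanishing cycle. Thus the leaves in $\tM$ are affine spaces.

We show that the space of leaves in $\tM$ is Hausdorff. We may assume that $\F$ has holonomy. Let $q_j\to q$ and $q_j'\to q'$, with $q_j$ and $q_j'$ on the same leaf. Join them by the path of Lemma \ref{lem:path}. Since $w$ is uniformly bounded on these paths, the flow of $\widehat U$ is defined on them for a uniform time. For large $j$, flowing for the time $u(q)-u(q_j)$ gives a path in the level set $u=u(q)$ from the plaque of $q$ to the plaque of $q'$. So $q$ and $q'$ lie on the same leaf.

Consequently $u$ identifies the space of leaves with an interval $J$. Choose a smooth section $\sigma:J\to\tM$. The map $(u,x,v)\mapsto\exp_{\sigma(u)}(e_x+vV)$ is a diffeomorphism onto $\tM$. In these coordinates
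\[
g=2\,du\,\Big(dv+\sum_i\omega_i\,dx_i\Big)+2H\,du^2+|dx|^2,
\]
with coefficients independent of $v$. The classes of the $\partial_{x_j}$ in $E$ are parallel, so $\partial_{x_j}\omega_i=g(\nabla_{\partial_u}\partial_{x_j},\partial_{x_i})=0$. Replacing $v$ by $v+\sum\omega_i(u)x_i$ gives \eqref{eq:XH}.
\end{proof}

\section{Discrete subgroups}\label{sec:discrete}

From now on $M=\Gamma\backslash X$ with $X=X_H$. Let $\G$ be the group of all diffeomorphisms of $X$ of the form
\[
\gamma(u,x,v)=\big(\lambda u+c,\ Ax+b(u),\ \lambda^{-1}(v-\langle b'(u),Ax\rangle+f(u))\big),
\]
where $\lambda>0$, $A\in\OO(n)$, and $b,f$ are smooth. We write $\lambda_\gamma,A_\gamma,b_\gamma,f_\gamma$ for these data, and $p(\gamma)$ for the affine map $u\mapsto\gamma u:=\lambda u+c$. A computation gives $\gamma^*g_H=g_{H^\gamma}$, where
\begin{equation}\label{eq:action}
H^\gamma(u,x)=\lambda^2H(\gamma u,Ax+b)-\langle b'',Ax\rangle+f'+\tfrac12|b'|^2.
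\end{equation}
An isometry preserving the oriented line field $\ell$ acts on the parallel frame of $E$ by a constant matrix $A$, and it follows that it belongs to $\G$. So $\Gamma\subset\G$. The Hessian $S=\partial_x^2H$, which represents the curvature, satisfies
\begin{equation}\label{eq:S}
S\circ\gamma=\lambda_\gamma^{-2}A_\gamma SA_\gamma^{-1}\qquad(\gamma\in\Gamma).
\end{equation}

Let $\HH\subset\G$ be the kernel of $(p,A)$. It is a $2$-step nilpotent group containing $Z=\{\phi^t\}$. It is the bijective image under the exponential map of the Lie algebra of vector fields
\[
K_{b,f}=b(u)\,\partial_x+\big(f(u)-\langle b'(u),x\rangle\big)\,\partial_v.
\]
We write $b_K,f_K$ for the data of such a field $K$. Brackets have $b_K=0$, and
\begin{equation}\label{eq:Ad}
b_{\Ad_\gamma K}(\gamma u)=A_\gamma\,b_K(u).
\end{equation}
On each leaf, $\HH$ acts through the Heisenberg group $\Heis=\Heis_{2n+1}$. Put $\Gamma_1=\Gamma\cap\HH$.

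\begin{lemma}\label{lem:reduce}
After passing to a subgroup of finite index, $A(\Gamma)$ is torsion-free abelian and $\Gamma$ is polycyclic.
\end{lemma}

\begin{proof}
The group $\Gamma\cap\ker p$ is virtually polycyclic by Proposition \ref{prop:leaves}, and $p(\Gamma)$ is solvable. So $A(\Gamma)$ contains no non-abelian free group. By the Tits alternative it is virtually solvable, hence virtually abelian since it lies in $\OO(n)$. As it is finitely generated, the first assertion follows. Now $\Gamma$ is solvable and is the fundamental group of a closed aspherical manifold. Solvable Poincar\'e duality groups are polycyclic \cite{Bie}.
\end{proof}

We assume these properties from now on. In particular $\Gamma/\Gamma_1$ is torsion-free. Let $\n_1$ be the linear span of $\log\Gamma_1$, and let $N_1=\exp\n_1$.

\begin{proposition}\label{prop:hull}
The group $N_1$ is a simply connected nilpotent Lie group, normalized by $\Gamma$, in which $\Gamma_1$ is a cocompact lattice. It acts freely and properly on $X$. There is a $\Gamma N_1$-invariant potential $\overline H$, and one can take $\overline H=H$ if $g$ is a plane wave.
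\end{proposition}

\begin{proof}
By the Campbell--Hausdorff formula, $\n_1$ is a Lie algebra whose dimension is at most the Hirsch length of $\Gamma_1$. Restriction to a leaf maps $\Gamma_1$ isomorphically onto a discrete subgroup of $\Heis$, and maps $N_1$ onto its Malcev closure. By dimension, this restriction is injective on $N_1$, so $\Gamma_1$ is a cocompact lattice. Hence $N_1$ acts properly. It acts freely because it has no non-trivial compact subgroup.

Let $\overline H$ be the mean of $H^a$ over $a\in\Gamma_1\backslash N_1$. The action \eqref{eq:action} is affine, and conjugation by $\Gamma$ preserves the invariant probability measure on $\Gamma_1\backslash N_1$. So $\overline H$ is $\Gamma N_1$-invariant. If $H$ is quadratic in $x$, then $a\mapsto H^a(u,x)$ is a polynomial on $N_1$ which is constant on $\Gamma_1$, hence constant.
\end{proof}

For the proofs of Theorems \ref{thm:main} and \ref{thm:top} we may replace $H$ by $\overline H$. \emph{So we assume that $N_1$ acts by isometries.} Put $W_u=\{b_K(u):K\in\n_1\}\subset\R^n$.

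\begin{lemma}\label{lem:kernel}
The kernel $\mathfrak k_u$ of $\n_1\to W_u$ is either $\R V$ for all $u$, or zero for all $u$. If the leaves of $\F$ are compact, the first case holds and $N_1$ acts simply transitively on every leaf of $X$.
\end{lemma}

\begin{proof}
A non-zero $K\in\mathfrak k_u$ vanishes nowhere, so $b_K'(u)=0$ and $f_K(u)\neq0$. In particular $\dim\mathfrak k_u\leq1$. The set $\{u:\mathfrak k_u\neq0\}$ is closed and $\Gamma$-invariant. If the leaves are dense, it is empty or equal to $J$.

If the leaves are compact, $\Gamma\cap\ker p$ acts properly and cocompactly on each leaf, as a discrete subgroup of $\OO(n)\ltimes\Heis$. Such a group has finite image in $\OO(n)$, as shown in the proof of \cite[Theorem 4.1(2)]{HKMZ}. So it equals $\Gamma_1$. Then $\dim N_1=n+1$, the group $N_1$ is transitive on each leaf, and $\mathfrak k_u\neq0$ for all $u$.

Suppose finally that $\mathfrak k_u\neq0$ for all $u$, and choose a smooth generator $K(u)$. Differentiating $b_{K(u)}(u)=0$ and using $b'_{K(u)}(u)=0$ gives $K'(u)\in\mathfrak k_u$. So $\mathfrak k_u$ is a fixed line, spanned by a field $f(u)V$. This field is Killing, so $f$ is constant by \eqref{eq:action}.
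\end{proof}

\section{Standardness and semi-standardness}\label{sec:standard}

In this section we prove Theorem \ref{thm:main} and Theorem \ref{thm:top}(1), one case at a time.

\subsection{Models}
A \emph{model} is a simply connected Lie group $L$ whose Lie algebra has ideals $\R V\subset\n_0$, where $\n_0$ has codimension one, $V\neq0$ is central in $\n_0$, and $[\n_0,\n_0]\subset\R V$. For abelian $\n_0$, the next lemma is contained in \cite[Theorem 3]{GL}.

\begin{lemma}\label{lem:model}
A left-invariant Lorentzian metric with $V^\perp=\n_0$ on a model $L$ is a plane wave. So the quotient of $L$ by a cocompact lattice is a standard plane wave.
\end{lemma}

\begin{proof}
Regard the elements of $\n_0$ as right-invariant fields. They are Killing fields and span $V^\perp$ everywhere. The form $g(V,\cdot)$ is the pull-back of a form on $L/\exp\n_0\cong\R$, so it is closed, and $V$ is parallel.

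For $K,K'\in\n_0$, the Koszul formula gives $\nabla_KK'\perp\n_0$, so $\nabla_KK'=\theta V$ for a function $\theta$. Since $\nabla_VK=\nabla_KV=0$, the Lie derivative of $\nabla_KK'$ along $\n_0$ vanishes. So $\theta$ is constant on the leaves, and the leaves are flat. Finally, $\nabla K$ acts trivially on $\ell$, $E$ and $TL/\ell^\perp$, so it annihilates the curvature tensor of a pp-wave. Hence $\nabla_KR=\mathcal L_KR=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $\Gamma N_1$ also acts freely and properly on a manifold $X'$. Then every equivariant diffeomorphism $X/N_1\to X'/N_1$ lifts to a $\Gamma N_1$-equivariant diffeomorphism $X\to X'$.
\end{lemma}

\begin{proof}
The lifts are the sections of a bundle over $X/\Gamma N_1$ whose fibre is the contractible manifold $N_1$.
\end{proof}

\subsection{Compact leaves}\label{sub:compact}
Suppose that $\F$ has a compact leaf. By Proposition \ref{prop:leaves}, $p(\Gamma)$ acts freely and cocompactly on $J$ with closed orbits, so it is infinite cyclic. By Lemma \ref{lem:kernel} and its proof, $\Gamma=\Z\ltimes_\varphi\Gamma_1$, and the isometry group $N_1$ is simply transitive on each leaf. Hence $S$ does not depend on $x$, and $M$ is a semi-standard plane wave. This proves Theorem \ref{thm:main}(1). If the original metric was a plane wave, it has not been changed.

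We have $[\n_1,\n_1]\subset\R V$ and $\varphi(V)\in\R V$. The Zariski closure of $\langle\varphi\rangle$ is an abelian Lie group with finitely many components. So, after replacing $\varphi$ by a power, $\varphi=e^D$ for a derivation $D$ of $\n_1$ preserving $\R V$. Then $L=\R\ltimes_DN_1$ is a model containing $\Gamma N_1$. The actions of $\Z$ on $X/N_1=J$ and on $L/N_1=\R$ are smoothly conjugate. Lemma \ref{lem:lift} gives a diffeomorphism $M\cong\Gamma\backslash L$ which respects $\ell$ and $\F$.

\subsection{Dense leaves without holonomy}\label{sub:dense}
Here $p(\Gamma)$ acts freely and minimally on $J$. After an affine change of $u$, it is a dense group of translations of $J=\R$ or of dilations of $J=(0,\infty)$. In both cases $\Gamma/\Gamma_1$ is abelian, and $\Gamma$ is generated by the elements $\gamma$ with $p(\gamma)$ in any given neighbourhood of the identity. The dilations will be excluded below. We identify translations with real numbers, and we treat the two alternatives of Lemma \ref{lem:kernel} separately.

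\begin{proposition}\label{prop:A}
Suppose that $V\in\n_1$. Then $\lambda_\gamma=1$ for all $\gamma$. Up to a finite cover, there is a diffeomorphism $M\cong\Gamma\backslash N$ respecting $\ell$ and $\F$, where $N$ is a nilpotent model. If $P$ is Diophantine, then on this cover $g$ differs by a potential from a plane wave.
\end{proposition}

\begin{proof}
\textsc{Step 1: nilpotency.} Put $\|K\|_u=|b_K(u)|$. This is a Euclidean norm on $\n_1/\R V$, and by \eqref{eq:Ad}, $\Ad_\gamma$ is an isometry from $\|\cdot\|_u$ to $\|\cdot\|_{\gamma u}$. Also $\Ad_\gamma V=\lambda_\gamma^{-1}V$. So if $p(\gamma)$ is close to the identity, the eigenvalues of $\Ad_\gamma$ on $\n_1$ are close to the unit circle. The characteristic polynomial has integer coefficients, and only finitely many such polynomials have their roots in a given bounded set. By Kronecker's theorem, the eigenvalues are therefore roots of unity once $p(\gamma)$ is close enough to the identity.

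These elements generate $\Gamma$, so $\lambda=1$ on $\Gamma$ and $J=\R$. The action on $\n_1/\R V$ factors through the abelian group $\Gamma/\Gamma_1$. After passing to finite index, $\Gamma$ thus acts unipotently on $\n_1$, and $\Gamma$ is nilpotent. Its Malcev completion $N$ contains $\Gamma N_1$. Write $N/N_1=\R^m\supset\Gamma/\Gamma_1=\Z^m$, and extend $p$ to a linear form on $\R^m$.

\textsc{Step 2: the base is a torus.} The space $X/N_1$ consists of the pairs $(u,x+W_u)$. Its quotient $B=X/\Gamma N_1$ is a closed aspherical manifold with fundamental group $\Z^m$, so $\dim B=m$. It carries the measure given by $du$ and the Euclidean volume of $\R^n/W_u$.

Choose a smooth $\Z^m$-equivariant map $\Theta:X/N_1\to\R^m$ with $p\circ\Theta=u$. Let $\Theta_r(u,x)$ be the mean of $\Theta(u,x+y)$ over $|y|\leq r$. This map has the same properties, because $\Gamma$ acts by Euclidean isometries in the variable $x$.

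Let $Q$ be the closure of $(p,A)(\Gamma)$ in $\R\times\OO(n)$. It is abelian and contains a one-parameter subgroup $(t,e^{t\Phi})$. The group $\R^n$ acts on the compact space
\[
\widehat B=\Gamma\backslash\{(u,x+W_u,k):(u,k)\in Q\}
\]
by $x\mapsto x+ky$. An invariant measure lifts to the Euclidean volume of $\R^n/W_u$ integrated against a Radon measure on $Q$. The latter is invariant under a dense subgroup, so it is a Haar measure. Thus the action is uniquely ergodic. The function $D_x\Theta\circ k$ descends to $\widehat B$, so its means converge uniformly to a constant:
\[
D_x\Theta_r\circ k\longrightarrow\Pi\in\operatorname{Hom}(\R^n,\ker p).
\]

The map $B\to\R^m/\Z^m$ induced by $\Theta_r$ is a homotopy equivalence, hence onto. If $\Pi$ were not onto, the Jacobian of this map would tend to zero uniformly, because $p\circ\Theta_r=u$. So $\Pi$ is onto. For large $r$ the map is then a local diffeomorphism, and hence a diffeomorphism.

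\textsc{Step 3: $N$ is a model.} Lemma \ref{lem:lift} gives $X\cong N$. Here $u$ corresponds to $p$, and $V$ is central in the Lie algebra of $N$. Let $N_0=\ker p\subset N$. By compactness of $M$, the metric $|dx|^2$ on $E$ is comparable to a left-invariant one. So the $n$-dimensional nilpotent group $N_0/Z$ is bi-Lipschitz to Euclidean $\R^n$. Its degree of growth is the sum of the dimensions of the terms of its lower central series \cite{Gui}. This sum equals $n$, so $N_0/Z$ is abelian, and $N$ is a model.

\textsc{Step 4: the potential.} Put $\Pi_u=\Pi e^{-u\Phi}=\lim_rD_x\Theta_r(u,\cdot)$. This map has kernel $W_u$ and satisfies $\Pi_{\gamma u}A_\gamma=\Pi_u$. If $p(\gamma)=0$, the orthogonal map $A_\gamma$ is trivial on $\R^n/W_u$ and unipotent on $W_u$, so $\gamma\in\Gamma_1$. Thus $\Gamma/\Gamma_1=P$.

In the coordinates $(u,y)=(u,\Pi_ux)$ on $X/N_1$, an element $a\in P$ acts by $(u+a,\,y+c_a(u))$ for a cocycle $c$. Assume that $P$ is Diophantine. By Lemma \ref{lem:cocycle}, a change $y\mapsto y-\beta(u)$ turns this into an action by translations. So $B=\R^m/\Z^m$ with $u$ linear. Since $\Pi_u\Pi_u^\top=\Pi\Pi^\top$, the Laplacian $\Delta_x$ acts on $C^\infty(B)$ with constant coefficients. It multiplies the $k$-th Fourier coefficient by a number of size $|k\wedge(a_1,\dots,a_m)|^2$.

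The function $\Delta_xH=\operatorname{tr}S$ descends to $B$. By \eqref{eq:dio} there is $h\in C^\infty(B)$ such that $\Delta_x(H-h)$ is constant. The entries of $\partial_x^2(H-h)$ are harmonic in $x$. They are bounded, by \eqref{eq:S} applied to the invariant potential $H-h$. So they do not depend on $x$, and $g_{H-h}$ is a plane wave.
\end{proof}

For the second alternative we use an elementary fact: an isometry of a Euclidean space with bounded displacement is a translation. In particular, a cocompact abelian group of isometries consists of translations.

\begin{proposition}\label{prop:B}
Suppose that $V\notin\n_1$. Then $\lambda_\gamma=1$ for all $\gamma$, and on a finite cover $g$ differs by a potential from a translation-invariant metric on a torus.
\end{proposition}

\begin{proof}
Now $\n_1$ is abelian, and $\|K\|_u=|b_K(u)|$ is a Euclidean norm on it. Fix $u_0\in J$. If $p(\gamma)$ is close to the identity, the lattice automorphism $\Ad_\gamma$ almost preserves $\|\cdot\|_{u_0}$, so it preserves this norm by discreteness. Hence $\Gamma$ acts on $\n_1$ through a finite group. We may assume that it centralizes $N_1$.

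\textsc{Step 1: $\Gamma$ is cocompact in the closure $G$ of $\Gamma Z$ in $\Isom(X)$.} Let $o=(u_0,0,0)$. For each $t$ choose $g_t\in\Gamma\phi^t$ such that $g_t(o)$ lies in a fixed compact set. Put $a_g=A_g^{-1}b_g$ for $g\in\G$, and write $a_t=a_{g_t}$. Then $p(g_t)$ and $a_t(u_0)$ stay in compact sets. It suffices to show that $a_t'(u_0)$ is bounded. Indeed, the $1$-jets of the $g_t$ at $o$ are then bounded, so the $g_t$ lie in a compact subset of $\Isom(X)$.

Suppose that $\rho_t=|a_t'(u_0)|\to\infty$ along a sequence. Differentiating $H^{g_t}=H$ in $x$ gives
\[
a_t''=\lambda_{g_t}^2A_{g_t}^{-1}\,\partial_xH(g_tu,A_{g_t}a_t)-\partial_xH(u,0).
\]
By \eqref{eq:S}, the function $|S|$ (or $u^2|S|$ in the case of dilations) descends to $M$ and is bounded. So $|a_t''|\leq C(1+|a_t|)$ on compact subintervals of $J$. By Gronwall's lemma, a subsequence of $a_t/\rho_t$ converges in $C^1_{\rm loc}$ to a function $a$ with $a(u_0)=0$ and $|a'(u_0)|=1$.

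Any $\gamma\in\Gamma$ commutes with $g_t$ modulo $\Gamma_1Z$. In the variable $x$ this says
\[
a_\gamma(u)+A_\gamma^{-1}a_t(\gamma u)-a_t(u)-A_{g_t}^{-1}a_\gamma(g_tu)\in W_u.
\]
Dividing by $\rho_t$ at $u=u_0$ gives $a(\gamma u_0)\in A_\gamma W_{u_0}=W_{\gamma u_0}$. By density, $a$ is a section of the smooth bundle $(W_u)$. It vanishes at $u_0$, so $a'(u_0)\in W_{u_0}$.

On the other hand $g_t$ preserves every $K\in\n_1$, so $Dg_t(K(o))=K(g_to)$ is bounded. Its $v$-component is $\lambda_{g_t}^{-1}\big(f_K(u_0)-\langle a_t'(u_0),b_K(u_0)\rangle\big)$. Hence $a'(u_0)\perp W_{u_0}$, a contradiction.

\textsc{Step 2: the identity component $G^\circ$.} The group $\Gamma_1Z$ is closed, since $\Gamma_1$ acts on the variable $x$ faithfully by a discrete group of translations. It contains all commutators of $G$, so $[G,G^\circ]\subset Z$. Thus $\Ad_\gamma$ has determinant $\lambda_\gamma^{-1}$ on the Lie algebra of $G$. As $G$ has a lattice, it is unimodular, and $\lambda=1$. Now $Z$ is central, and the commutators of $G$ lie in the discrete group $\Gamma_1$. So $G^\circ$ is central.

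Suppose that $p(G^\circ)=0$. For $g\in G^\circ$ the function $|A_gx+b_g(u)-x|$ is then $\Gamma$-invariant, hence bounded, so $G^\circ\subset\HH$. The dense subgroup $(\Gamma\cap G^\circ)Z$ of $G^\circ$ lies in $\Gamma_1Z$, which forces $G^\circ=Z$. By Step 1, $\Gamma\cap Z$ is then a lattice in $Z$, contradicting $V\notin\n_1$. So there is a central one-parameter subgroup $\psi^t$ of $G$ with $p(\psi^t)=t$.

\textsc{Step 3: the hull.} We have $G=\{\psi^t\}\times G_0$, where $G_0=G\cap\ker p$ acts cocompactly on each leaf. On $\R^n/W_{u_0}$ it acts as a cocompact abelian group of isometries, so by translations. Its linear part is also trivial on $W_{u_0}$, since it centralizes $N_1$. Thus $G_0\subset\HH$. Commutators of $G$ are now elements of $\Gamma_1$ with $b=0$, so they are trivial. Hence $\Gamma\cong\Z^{n+2}$.

Write $\gamma=\psi^{p(\gamma)}\exp K_\gamma$. The one-parameter groups $\psi^{tp(\gamma)}\exp(tK_\gamma)$ commute, and they extend the action of $\Gamma$ to an action of $L=\Gamma\otimes\R$ by elements of $\G$. This action is proper, hence free, hence transitive by dimension. Averaging $H$ over $\Gamma\backslash L$ gives an $L$-invariant metric.
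\end{proof}

In both alternatives $V$ descends to $M$. To finish this case, let $g_{H_0}$ be any $\Gamma$-invariant plane wave, with Hessian $S_0(u)$. By continuity, \eqref{eq:S} holds for all elements of the closure of $(p,A)(\Gamma)$. Therefore $S_0(u)=e^{u\Phi}S_0(0)e^{-u\Phi}$ for a skew-symmetric $\Phi$, and $X_{H_0}$ is homogeneous \cite{BO}. A compact quotient of a homogeneous plane wave with dense leaves is standard, by \cite[Theorem 5.11]{HKMZ}, or by \cite{FG,GK} if it is flat. This proves Theorem \ref{thm:main}(3), and also the assertion on plane waves in this case.

\subsection{Leaves with holonomy}\label{sub:hyp}
Suppose that some $\gamma_0\in\Gamma$ fixes a leaf and has $\lambda:=\lambda_{\gamma_0}>1$. We may assume $\gamma_0u=\lambda u$, so $J=\R$. If $g$ is a plane wave, \eqref{eq:S} gives $|S(u)|=\lambda^{-2j}|S(\lambda^{-j}u)|\to0$. Then $g$ is flat, and standard by \cite{FG,GK}. The next proposition therefore completes the proofs of Theorem \ref{thm:main} and Theorem \ref{thm:top}(1).

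\begin{proposition}\label{prop:hyp}
After conjugation by an element of $\HH$, the group $\Gamma$ preserves $2\,du\,dv+|dx|^2$. Moreover $\Gamma\cong\Z\ltimes_\varphi\Z^{n+1}$, where $\varphi$ has a real eigenvalue.
\end{proposition}

\begin{proof}
Put $A=A_{\gamma_0}$ and $\Lambda=\{\gamma:\lambda_\gamma=1,\ A_\gamma=1\}\supset[\Gamma,\Gamma]$. The leaves are dense, so $p(\Gamma)$ has no fixed point and is not abelian. Hence $P_\Lambda=p(\Lambda)=\Lambda/\Gamma_1$ is a non-zero group of translations. It is finitely generated by Lemma \ref{lem:reduce}, and $\lambda P_\Lambda=P_\Lambda$. So $\lambda$ is an algebraic unit, hence irrational, and $P_\Lambda$ is dense and Diophantine.

\textsc{Step 1: the variable $x$.} By Lemma \ref{lem:kernel}, $b\mapsto|b(0)|$ is a norm on the space $\{b_K:K\in\n_1\}$. By \eqref{eq:Ad}, this space contains with $b$ the functions $A^{-j}b(\lambda^ju)$. They form a bounded sequence, so $b'(0)=0$. The space is also invariant under $P_\Lambda$. Thus all $b_K$ are constant.

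It follows that $\delta\mapsto b_\delta'$, for $\delta\in\Lambda$, is a cocycle of $P_\Lambda$. Conjugation by an element of $\HH$ which acts by $x\mapsto x+\beta(u)$ adds $\beta(\gamma u)-A_\gamma\beta(u)$ to $b_\gamma$. By Lemma \ref{lem:cocycle}, we can make all $b_\delta$ affine. Since $\gamma_0$ normalizes $\Lambda$, the function $b_{\gamma_0}''$ is then $P_\Lambda$-invariant, so constant. The matrices $\lambda-A$ and $\lambda^2-A$ are invertible. So a further conjugation with quadratic $\beta$ makes $b_{\gamma_0}$ a constant $e$, and keeps the $b_\delta$ affine.

\textsc{Step 2: the variable $v$.} For constant $b$, $\Ad_{\gamma_0}$ now sends $K_{b,f}$ to the field with data $Ab$ and $\lambda^{-1}f(u/\lambda)$. Iterate along a sequence with $A^j\to1$. We find that $K_{b,f}\in\n_1$ implies $K_{b,0}\in\n_1$, so $f$ is constant by Lemma \ref{lem:kernel}. Thus $\Gamma_1$ consists of translations.

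By \eqref{eq:action} with $H=0$, the map $\delta\mapsto f_\delta'+\frac12|b_\delta'|^2$ is then a cocycle of $P_\Lambda$. By Lemma \ref{lem:cocycle}, a conjugation by $v\mapsto v+\beta(u)$ makes all $f_\delta$ affine. As before, $f_{\gamma_0}''$ is now constant. Such a conjugation adds $\lambda\beta(\lambda u)-\beta(u)$ to $f_{\gamma_0}$, so a further one with quadratic $\beta$ gives
\[
\gamma_0(u,x,v)=(\lambda u,\ Ax+e,\ \lambda^{-1}v).
\]

\textsc{Step 3: $\Lambda$ consists of translations.} Now $\Lambda$ is a discrete group of unipotent affine maps. Its Malcev closure acts properly, hence freely. The Lie algebra $\mathfrak a$ of this closure is $\Ad_\Gamma$-invariant and consists of fields
\[
c\,\partial_u\ +\ b_0\,\partial_x\ +\ \big(ub_1\,\partial_x+(f_0-\langle b_1,x\rangle)\,\partial_v\big)\ +\ f_1u\,\partial_v.
\]
The four terms correspond to eigenvalues of $\Ad_{\gamma_0}$ of moduli $\lambda$, $1$, $\lambda^{-1}$, $\lambda^{-2}$, so each term belongs to $\mathfrak a$. Non-zero elements of $\mathfrak a$ vanish nowhere, which forces $b_1=0$ and $f_1=0$. Thus $\mathfrak a$ consists of constant fields and contains $\partial_u$. It also contains $\partial_v$, because $\Ad_{\gamma_0}$ preserves the lattice $\Lambda\subset\mathfrak a$.

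Every $\gamma\in\Gamma$ sends $\partial_u$ to a constant field, so it is affine. Its linear part commutes with that of $\gamma_0$, so it is $\operatorname{diag}(\lambda_\gamma,A_\gamma,\lambda_\gamma^{-1})$. This proves the first assertion.

The abelian group $\Gamma/\Lambda$ acts cocompactly by isometries on the Euclidean space $\R^{n+2}/\mathfrak a$, so by translations. The linear part of $\gamma$ is therefore determined by its action on the lattice $\Lambda$. Hence $\Gamma/\Lambda$ is a discrete torsion-free subgroup of $\R_{>0}\times\OO(n)$, so it is infinite cyclic. Then $\Lambda$ has rank $n+1$, and $\partial_v$ is an eigenvector of $\varphi$.
\end{proof}

\section{Fundamental groups}\label{sec:groups}

By Subsections \ref{sub:compact} and \ref{sub:hyp}, $\Gamma$ is virtually of type (a) unless the leaves are dense and without holonomy. In that case $\Gamma$ is virtually a lattice in a nilpotent model $N$, by Subsection \ref{sub:dense}. The lattice defines a rational structure on the Lie algebra $\n$, for which $\n_0$ is irrational. We compare $\n_0$ with its Galois conjugates.

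\begin{proposition}\label{prop:galois}
Let $\n$ be a real nilpotent Lie algebra with a rational structure. Suppose that it has an irrational ideal $\n_0$ of codimension one with $\dim[\n_0,\n_0]\leq1$. Then $\n$ has class at most $3$, and $\dim[\n,\n]\leq3$. Moreover, either $\n$ has a rational ideal $\mathfrak m$ of codimension one with $\dim[\mathfrak m,\mathfrak m]\leq1$, or $\n$ is the Lie algebra of some $E_i\times\R^j$.
\end{proposition}

\begin{proof}
Let $\Omega=d(\n^*)\subset\bigwedge^2\n^*$, so that $\dim\Omega=\dim[\n,\n]$. For a closed form $\delta\neq0$, put $\Omega_\delta=\{\omega\in\Omega:\delta\wedge\omega=0\}$. Its codimension in $\Omega$ is $\dim[\ker\delta,\ker\delta]$. Write $\n_0=\ker\alpha$, so that $\Omega_\alpha$ has codimension at most one.

We complexify and let $\operatorname{Aut}(\C)$ act through the rational structure. Since $\n_0$ is irrational, $\alpha$ has conjugates $\alpha'$ which are not proportional to it. For each of them,
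\[
\Omega_\alpha\cap\Omega_{\alpha'}\subset\C\,\alpha\wedge\alpha'.
\]
Hence $\dim\Omega\leq3$.

Suppose that $\Omega_\alpha$ is rational. Then $\Omega_\alpha=\Omega_{\alpha'}$, so $\dim\Omega\leq2$ and the class is at most $3$. The closed forms $\delta$ with $\delta\wedge\Omega_\alpha=0$ form a non-zero rational subspace. Take $\mathfrak m=\ker\delta$ for a rational $\delta\neq0$ in it.

Otherwise choose $\alpha'$ with $\Omega_{\alpha'}\neq\Omega_\alpha$. Then $\Omega$ has a basis consisting of forms $\alpha\wedge\beta$, $\alpha'\wedge\beta'$ and possibly $\alpha\wedge\alpha'$. The span $\mathcal U$ of $\alpha,\beta,\alpha',\beta'$ is the annihilator of the centre of $\n$, so it is rational. If $\dim\mathcal U\leq3$, the class is at most $3$. In that case choose a rational closed $\delta\neq0$ in $\mathcal U$. Since $\delta\wedge\mathcal U$ has codimension at most one in $\bigwedge^2\mathcal U$, we can take $\mathfrak m=\ker\delta$.

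Assume finally that $\dim\mathcal U=4$. The rational quadratic form $\omega\mapsto\omega\wedge\omega$ on $\Omega$ vanishes exactly on $\Omega_\alpha\cup\Omega_{\alpha'}$. These two hyperplanes are therefore defined and conjugate over a quadratic field, which is real because $\Omega_\alpha$ is. We may choose the closed form $\alpha$ and the form $\beta$ over this field, without changing $\Omega_\alpha$, and take for $\alpha',\beta'$ their conjugates.

From $d(\alpha\wedge\beta)=0$ we get $d\beta\in\Omega_\alpha$. By nilpotency, $d\beta$ has no component along $\alpha\wedge\beta$. So
\[
d\beta=c\,\alpha\wedge\alpha',\qquad d\beta'=-c'\,\alpha\wedge\alpha',
\]
where $c'$ is the conjugate of $c$. If $c\neq0$, rescale $\beta$ and $\beta'$ so that $d\beta=d\beta'=\alpha\wedge\alpha'$. Complete $\alpha,\beta,\alpha',\beta'$ to a basis of $\n^*$ by primitives of the remaining basis elements of $\Omega$ and by closed forms. Up to an abelian factor, this gives $E_1$ if $\dim\Omega=2$, $E_2$ if $c\neq0$, and $E_3$ if $\dim\Omega=3$ and $c=0$. These groups have class at most $3$.
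\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:top}]
If $\mathfrak m$ exists, then $\Gamma=\Z\ltimes(\Gamma\cap\exp\mathfrak m)$ with unipotent monodromy, which is of type (a). So Proposition \ref{prop:galois} gives (3) and the list in (2).

Conversely, consider a group of type (a), with $\Gamma_0$ a lattice in $N_0$. Let $V$ span $[\n_0,\n_0]$ if this is non-zero, and let $V$ be a real eigenvector of $\varphi$ otherwise. As in Subsection \ref{sub:compact}, a subgroup of finite index is a cocompact lattice in a model $\R\ltimes N_0$. The group $E_i\times\R^j$ is a model with $V=\mathsf z_2$, where $\n_0$ is spanned by all basis vectors other than $\mathsf x_1$. In both cases Lemma \ref{lem:model} applies.
\end{proof}

\begin{remark}\label{rem:needed}
Each $E_i$ has lattices which are not virtually of type (a). Twist the given rational structure, over any real quadratic field, by the involution
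\[
\mathsf x_1\leftrightarrow\mathsf x_2,\qquad\mathsf y_1\leftrightarrow-\mathsf y_2,\qquad\mathsf z_1\leftrightarrow-\mathsf z_2,\qquad\mathsf z_3\mapsto-\mathsf z_3.
\]
The two hyperplanes of $\Omega$ on which $\omega\wedge\omega$ vanishes are then irrational, so no ideal $\mathfrak m$ exists. An example is $\Heis_3(\Z[\sqrt2])\subset E_1$.
\end{remark}

\section{Non-standard phenomena}\label{sec:nonstandard}

We now show that the small divisors in Proposition \ref{prop:A} are a real obstruction.

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Let $a\in\R^m$ be a basis of $P$. For $\theta\in\R^m$ put $u=\langle a,\theta\rangle$, and let $x\in a^\perp\cong\R^{m-1}$ be the orthogonal projection of $\theta$. For $k\in\Z^m$ write $\langle k,\theta\rangle=k^uu+\langle k^x,x\rangle$, so that $|k^x|=|k\wedge a|/|a|$. Since $P$ is Liouville, there are $k_j\in\Z^m$ of strictly increasing norm with $0<|k_j^x|\leq|k_j|^{-j}$. In particular $|k_j^u|\to\infty$.

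The form
\[
\omega=\sum_j\cos\big(2\pi\langle k_j,\theta\rangle\big)\,\langle k_j^x,dx\rangle
\]
is smooth on $\mathbb T^m$ and closed on the levels of $u$. On $\mathbb T^m\times\R/\Z$ consider
\[
g=2\,du\,(dv+\omega)+|dx|^2.
\]
On the universal cover, $\omega=d_x\eta$ for a smooth function $\eta(u,x)$. Replacing $v$ by $v+\eta$ gives $g=g_H$ with $H=-\partial_u\eta$. So $g$ is a pp-wave with group of periods $P$, and
\[
\Delta_xH=4\pi^2\sum_jk_j^u\,|k_j^x|^2\cos\big(2\pi\langle k_j,\theta\rangle\big).
\]

Suppose that $g-2h\,du^2$ is a plane wave on a finite cover, with $Vh=0$. Then $h$ is a smooth function on a finite cover of $\mathbb T^m$. The function $\Delta_x(H-h)$ is constant on the dense leaves, hence constant. So the Fourier coefficient of $h$ at the frequency $k_j$ is $-k_j^u/2$. These numbers are unbounded, a contradiction.
\end{proof}

\appendix
\section{A cohomological equation}

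The following lemma is classical; compare \cite{Mos}. It applies componentwise to vector-valued cocycles.

\begin{lemma}\label{lem:cocycle}
Let $P$ be Diophantine. Let $c_a\in C^\infty(\R)$, $a\in P$, be a cocycle, that is, $c_{a+a'}(u)=c_a(u+a')+c_{a'}(u)$. Then there is $\beta\in C^\infty(\R)$ such that $c_a(u)-\beta(u+a)+\beta(u)$ is constant for every $a\in P$.
\end{lemma}

\begin{proof}
Rescale so that $a_1=1$. The equation $\beta(u+1)-\beta(u)=c_1(u)$ has a smooth solution, so we may assume $c_1=0$. Then every $c_a$ is $1$-periodic, and
\[
\hat c_a(j)\,(e^{2\pi ija'}-1)=\hat c_{a'}(j)\,(e^{2\pi ija}-1).
\]
For $j\neq0$, apply \eqref{eq:dio} to an integer vector nearest to $j(a_1,\dots,a_m)$. This gives an index $l$ with $|e^{2\pi ija_l}-1|\geq c'|j|^{-\tau}$. Put $\hat\beta(j)=\hat c_{a_l}(j)/(e^{2\pi ija_l}-1)$. These coefficients decrease rapidly and define the required function.
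\end{proof}

\end{document}
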